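\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\pl}{\partial}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1][]{\noindent\underline{\textsl{Proof#1}}: }
\newcommand{\rem}{\medskip\noindent\underline{\textsl{Remark}}: }
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.} }
\newcommand{\eop}{\hfill\rule{2mm}{2mm}\medbreak}

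\title{Completeness and regularity of the vertex operator solutions to the discrete KP-hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\vspace{1cm}

\emph{Integrated vertex operators}, applied one after another to a KP $\tau$-function (the \emph{seed}), produce a solution of the \emph{discrete KP-hierarchy}. This theorem of Adler and van Moerbeke \cite{AvM} does not say which solutions arise, nor which of them are free of poles. We prove two converses. For an arbitrary seed, every formal solution arises from weights on the real line. Our main result concerns the real solutions without poles on the $(t_1,t_2)$-plane, when the seed is the vacuum, or is regular finite-gap, doubly periodic or rapidly decaying. They are exactly the vertex operator solutions whose weights form \emph{totally nonnegative flags of distributions} on $\R$. The flags are determined by the solution, and the set of possible flags is the same for all these seeds.

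As an application, every pole-free semi-infinite solution is a sequence of \emph{Hermitian matrix integrals}. For the vacuum and for finite-gap seeds, an analytic solution that has no poles under the first two flows has none under any real flow. Line-soliton seeds are treated as well.

Formal representations by residues at infinity are known from \cite{ANP} and, for polynomial $\tau$-functions, from \cite{KL}. They give no information on zeros. Regularity has been tied to positivity for finite Toda flows \cite{GS,KW2}, line solitons \cite{KW1} and solitons on an elliptic background \cite{HHLZ}, and has been settled for theta functions in \cite{DN}. In these works the solution belongs to a finite-dimensional family fixed in advance. Here we assume nothing about the form, growth or spectrum of the solution beyond its seed; unlike \cite{KW1}, we do use the regularity of the whole sequence. The closest results of this kind are those of Widder \cite{W} and Pinchover \cite{Pi} on positive solutions of heat equations. They correspond to a single Darboux step from the vacuum or from a periodic seed.

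\bigbreak

Let $\Lambda$ be the shift matrix. The discrete KP-hierarchy is the system
\[
\frac{\pl L}{\pl t_k}=[(L^k)_+,L],\qquad L=\Lambda+\sum_{i\le0}a_i\Lambda^i,
\]
with diagonal $a_i$. By \cite{AvM}, its solutions are described by \emph{$\tau$-vectors}, that is, sequences $(\tau_n)_{n\in\mathbb Z}$ such that, for $n>m$,
\begin{equation}\label{bil}
\oint_{z=\infty}\tau_n(t-[z^{-1}])\,\tau_{m+1}(t'+[z^{-1}])\,e^{\xi(t-t',z)}z^{n-m-1}dz=0.
\end{equation}
Here $\xi(t,z)=\sum t_kz^k$ and $[a]=(a,a^2/2,\dots)$. Write $x=t_1$, $y=t_2$, and let $\Wr$ denote the Wronskian in $x$. The vertex operator and the wave function of the seed $\tau$ are given by
\[
X(t,\lb)\tau=e^{\xi(t,\lb)}\tau(t-[\lb^{-1}])=\tau\,\Psi(t,\lb).
\]
Iterating \cite[Proposition 1.1 and Lemma 4.1]{AvM} gives
\[
\lb_n^{n-1}X(t,\lb_n)\cdots\lb_2X(t,\lb_2)\,X(t,\lb_1)\tau=\tau\Wr\bigl(\Psi(t,\lb_1),\dots,\Psi(t,\lb_n)\bigr).
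\]
With the powers of $\lb$ absorbed in the weights, the solutions of \cite[Theorem 0.3]{AvM} are therefore $\tau_0=\tau$ and, for $n>0$,
\begin{equation}\label{vertex}
\tau_n=\tau\int_{\R^n}\Wr\bigl(\Psi(t,\lb_1),\dots,\Psi(t,\lb_n)\bigr)\,\nu_0(\lb_1)\cdots\nu_{n-1}(\lb_n)\,d\bl .
\end{equation}
The same formula, with seed $\tau(-t)$ and weights $\nu_{-1},\nu_{-2},\dots$, gives $\tau_{-n}(-t)$. References to (\ref{vertex}) include this second half.

For a formal seed, each Taylor coefficient of $\Psi$ in $t$ is a finite linear combination of the series $w_j(\lb)=\pl_x^j\Psi(0,\lb)=\lb^j+\cdots$. To read (\ref{vertex}) coefficient by coefficient, fix smooth functions on a half-line $\lb>R\ge1$ that have the $w_j$ as asymptotic expansions. If the series converge there, take their sums.

\begin{theorem}\label{formal}
Every $\tau$-vector in $\C[[t]]$ with all $\tau_n(0)\ne0$ has the form (\ref{vertex}), with smooth complex weights supported in $(R,\infty)$ whose moments converge absolutely.
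\end{theorem}

This is the easy converse. Its weights are far from unique, and they do not detect the poles of $L$.

\bigbreak
\noindent\textbf{Which solutions have no poles?} We work in the real ring
\[
\RR=C^\infty(\R^2)[[t_3,t_4,\dots]],
\]
and call $\{t_3=t_4=\dots=0\}$ \emph{the plane}. Convergence in the higher times is taken up in section 5. A $\tau$-vector is \emph{regular} if every $\tau_n$ is positive on the plane.\footnote{Up to signs, this is the absence of poles of $L$. Indeed, let $\tau_n>0$ and $\phi=\tau_{n+1}/\tau_n\not\equiv0$. If the diagonal entry $v=\phi_x/\phi$ of $L$ is smooth, then $\phi_x=v\phi$ and $\phi_y=(v_x+v^2+2\pl_x^2\log\tau_n)\phi$, so $\phi$ has no zeros.} The seed defines on the plane the potential $u=\pl_x^2\log\tau$ and the heat equation
\begin{equation}\label{heat}
f_y=f_{xx}+2uf.
\end{equation}

Formula (\ref{vertex}) now calls for $\Psi$ at all real $\lb$. Let $u$ be bounded together with each of its derivatives. A \emph{real wave function} for $u$ is a family of solutions of (\ref{heat}),
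\[
\Psi(x,y;\lb)=e^{\lb x+E(\lb)y}\psi(x,y;\lb),\qquad\lb\in\R,
\]
such that $E$ is real-analytic, $\psi$ is smooth on $\R^3$ and lies between two positive constants, and each $\pl_\lb^k\psi$ is bounded on every half-space $y\le Y$. It is continued to the higher times by the linear equations of the KP-hierarchy. A seed, positive on the plane, is \emph{admissible} if $u(x,y)$ and $u(-x,-y)$ have real wave functions.

For $\tau=1$ we have $\Psi=e^{\xi(t,\lb)}$. For a finite-gap seed, $\Psi$ is the analytic continuation of $X\tau/\tau$, up to normalization and a change of parameter. For periodic and decaying seeds, a Floquet or Jost solution takes the place of the formal series. Admissibility is checked in section 5.

Put $\Delta(\bl)=\prod_{i<j}(\lb_j-\lb_i)$. We call a sequence $\nu_0,\nu_1,\dots$ of real distributions on $\R$ \emph{totally nonnegative} if, for every $n\ge1$,
\begin{equation}\label{Pn}
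P_n=\frac1{n!}\,\Delta(\bl)\det\bigl(\nu_{i-1}(\lb_j)\bigr)_{i,j=1}^n
\end{equation}
is a nonzero positive measure and $\int e^{y|\bl|^2}dP_n<\infty$ for all $y$. For such weights, (\ref{vertex}) is understood in its symmetrized form
\begin{equation}\label{sym}
\tau_n=\tau\int W_\bl\,dP_n(\bl),\qquad W_\bl(t)=\frac{\Wr(\Psi(t,\lb_1),\dots,\Psi(t,\lb_n))}{\Delta(\bl)}.
\end{equation}
We shall see that this is also the limit of (\ref{vertex}) under smooth cutoffs of the weights. The main result is the following.

\begin{theorem}\label{main}
Let $\tau$ be an admissible seed, and let $(\tau_n)_{n\in\mathbb Z}$ be a sequence in $\RR$ with $\tau_0=\tau$. The following are equivalent:
\newline(i) $(\tau_n)$ is a regular $\tau$-vector;
\newline(ii) $(\tau_n)$ is given by (\ref{vertex}), where $(\nu_0,\nu_1,\dots)$ and $(\nu_{-1},\nu_{-2},\dots)$ are totally nonnegative.
\newline The solution determines each weight up to a linear combination of the preceding ones in its sequence. The distributions $\nu_k$ and $\nu_{-k-1}$ have order at most $k$.
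\end{theorem}

\rem The two halves of the sequence are independent, and the theorem holds for each of them. For combinations of point masses, $P_n\ge0$ says that the Pl\"ucker coordinates of $\operatorname{span}(\nu_0,\dots,\nu_{n-1})$ are nonnegative. The weights $\nu_k=\lb^k\mu$, with $\mu\ge0$ of compact infinite support, are totally nonnegative, and for $\tau=1$ they give the Toda lattice. The weights $\nu_k=(-1)^k\delta^{(k)}/k!$ give $P_n=\delta_0$. Hence the bound on the order is attained, and distributions cannot be replaced by measures in (ii).

\bigbreak
The proof rests on a representation theorem in the Weyl chamber $\CC=\{x_1<\dots<x_n\}$. A \emph{nonnegative solution} will mean a smooth solution of
\begin{equation}\label{nheat}
\pl_yF=\sum_{i=1}^n\bigl(\pl_{x_i}^2+2u(x_i,y)\bigr)F
\end{equation}
that is antisymmetric in $\bx\in\R^n$ and nonnegative for $\bx\in\CC$. Define
\[
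\Phi_\bl(\bx,y)=\frac{\det\bigl(\Psi(x_i,y;\lb_j)\bigr)}{\Delta(\bl)},
\]
a smooth symmetric function of $\bl\in\R^n$.

\begin{theorem}\label{martin}
Let $u$ have a real wave function, and let $b\le\infty$. The nonnegative solutions of (\ref{nheat}) on $y<b$ are exactly the integrals
\[
F=\int\Phi_\bl\,dP(\bl),
\]
where $P$ is a symmetric positive measure with $\int e^{y|\bl|^2}dP<\infty$ for all $y<b$. The measure $P$ is unique.
\end{theorem}

\rem For $n=1$ this contains the one-dimensional free and periodic cases of \cite{W,Pi}. It also shows that $\Psi$ is unique up to a factor depending on $\lb$. For $u=0$, the theorem can be deduced from Widder's representation on the space of Hermitian matrices and the Harish-Chandra integral.

\section{Darboux chains, Wronskians and a moment problem}

In this section the $\tau$-functions are invertible elements of $\C[[t]]$ or of $\RR$. Let $B_k$ be the differential operators in $x$ attached to $\tau$ by KP theory, so that $B_2=\pl_x^2+2\pl_x^2\log\tau$. An \emph{eigenfunction} of $\tau$ is a solution of the compatible system $\pl f/\pl t_k=B_kf$. In $\C[[t]]$, every series in $x$ extends uniquely to an eigenfunction. In $\RR$, every solution of (\ref{heat}) does.

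We use the following known facts; see \cite[Theorem 0.2]{AvM} and \cite[\S5]{KL}. They carry over to $\RR$ by Taylor expansion at each point of the plane.

\begin{proposition}\label{known}
(a) A sequence is a $\tau$-vector if and only if each $\tau_n$ is a KP $\tau$-function having $\tau_{n+1}/\tau_n$ as an eigenfunction. For each consecutive pair, these conditions amount to bilinear differential equations, invariant under $(\tau_n(t),\tau_{n+1}(t))\mapsto(\tau_{n+1}(-t),\tau_n(-t))$.
\newline(b) If $\phi$ is an invertible eigenfunction of $\tau$, then $\phi\tau$ is a KP $\tau$-function, and $D_\phi f=\phi\,\pl_x(f/\phi)$ maps eigenfunctions of $\tau$ to eigenfunctions of $\phi\tau$.
\end{proposition}

By the symmetry in (a), it suffices to study sequences $\tau=\tau_0,\tau_1,\dots$ satisfying these conditions. We call them \emph{chains}.

\begin{lemma}\label{crum}
A finite or infinite sequence $\tau=\tau_0,\tau_1,\dots$ of invertible elements is a chain if and only if $\tau_n=\tau\Wr(f_0,\dots,f_{n-1})$ for eigenfunctions $f_k$ of $\tau$.
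\end{lemma}

\pf The map $D_\phi$ in (b) is onto. In $\C[[t]]$, one integrates on the $x$-axis. In $\RR$, let $g$ be an eigenfunction of $\phi\tau$, and put $r=g/\phi$, $v=\phi_x/\phi$ on the plane. The heat equation for $g$ reads $r_y=(r_x+2vr)_x$. So there is a $w$ with $w_x=r$ and $w_y=r_x+2vr$. Then $\phi w$ solves (\ref{heat}) and $D_\phi(\phi w)=g$.

Given a chain, put $\phi_k=\tau_{k+1}/\tau_k$ and choose $f_k$ with
\[
D_{\phi_{k-1}}\cdots D_{\phi_0}f_k=\phi_k.
\]
Conversely, given the $f_k$, define the $\phi_k$ recursively by this formula. In both cases the operator on the left is monic of order $k$ and kills $f_0,\dots,f_{k-1}$. Hence $\Wr(f_0,\dots,f_{n-1})=\phi_0\cdots\phi_{n-1}$, and Proposition \ref{known} applies.\eop

\pf[ of Theorem \ref{formal}] By Lemma \ref{crum}, it is enough to write an arbitrary eigenfunction $f$ as $\int\Psi\nu\,d\lb$. This is the moment problem
\[
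\int w_j\nu\,d\lb=\pl_x^jf(0),\qquad j\ge0,
\]
which we solve in the manner of Boas \cite{B}. Fix $k$, and choose $\beta_0,\dots,\beta_k\in C_c^\infty(1,2)$ with $\int\lb^j\beta_i=\delta_{ij}$ for $j\le k$. As $r\to\infty$,
\[
r^{-j-1}\int w_j(\lb)\beta_i(\lb/r)\,d\lb\longrightarrow\delta_{ij}.
\]
For given $c$ and large $r$, there is thus a function $\nu^{(k)}=r^{-k-1}\sum_ib_i\beta_i(\lb/r)$, with $b_i=O(1)$, such that $\int w_j\nu^{(k)}=c\,\delta_{jk}$ for $j\le k$. It satisfies $\int\lb^{k-1}|\nu^{(k)}|=O(1/r)$.

For $k=0,1,\dots$ in turn, choose $c$ to correct the $k$th moment of $\nu^{(0)}+\dots+\nu^{(k-1)}$. Then take $r>R$ beyond the previous supports, and so large that $\int\lb^{k-1}|\nu^{(k)}|\le2^{-k}$. The sum $\nu=\sum\nu^{(k)}$ solves the problem.\eop

We shall also need some classical properties of Wronskians \cite{Po}. The sign $\asymp$ means that a ratio lies between two positive constants.

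\begin{lemma}\label{polya}
Let $g_1,\dots,g_n\in C^\infty(\R)$ have $\Wr(g_1,\dots,g_k)>0$ for all $k\le n$, and let $\bs\in\CC$.
\newline(a) $\det g_i(s_j)$ is an iterated integral, over a bounded region depending only on $\bs$, of a product of integer powers of these Wronskians. In particular it is positive, and two systems with comparable Wronskians have comparable determinants.
\newline(b) For smooth $g$, the ratio $\det(g_1,\dots,g_{n-1},g)(\bs)/\det(g_1,\dots,g_n)(\bs)$ is a value taken on $[s_1,s_n]$ by $\Wr(g_1,\dots,g_{n-1},g)/\Wr(g_1,\dots,g_n)$.
\end{lemma}

\pf Put $h_i=(g_{i+1}/g_1)'$. Then $\Wr(h_1,\dots,h_{k-1})=g_1^{-k}\Wr(g_1,\dots,g_k)$ and
\[
\det g_i(s_j)=\prod_jg_1(s_j)\int_{s_1}^{s_2}\!\!\cdots\!\int_{s_{n-1}}^{s_n}\det h_i(\eta_j)\,d\eta_{n-1}\cdots d\eta_1 .
\]
Both claims follow by induction. For (b), the formula exhibits the ratio as a weighted average of ratios of size $n-1$.\eop

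\section{The heat equation in a Weyl chamber}

Let $K(x,y;s,y')$, $y>y'$, be the fundamental solution of (\ref{heat}). Its ratio to the Gaussian kernel lies between $e^{\pm2\|u\|_\infty(y-y')}$. By the Karlin--McGregor formula \cite{KM,OW}, the determinant
\[
K_n(\bx,y;\bs,y')=\det K(x_i,y;s_j,y')
\]
is a Feynman--Kac integral over non-intersecting paths. It is therefore positive for $\bx,\bs\in\CC$. We order $\CC$ coordinatewise, and omit $y,y'$ when they are fixed. The first two lemmas do not use $\Psi$.

\begin{lemma}\label{mono}
(a) If $\bx\le\bx'$ in $\CC$, then $K_n(\bx';\bs)/K_n(\bx;\bs)$ is nondecreasing in $\bs\in\CC$.
\newline(b) With $\bx^+=(x_1,\dots,x_{n-1},x_n+1)$,
\[
\frac{K_n(\bx^+;\bs)}{K_n(\bx;\bs)}\ge\frac{K(x_n+1;s_n)}{K(x_n;s_n)}.
\]
\end{lemma}

\pf Let $\bx'$ and $\bs'$ arise by increasing $x_i$ and $s_j$ slightly. Apply the Desnanot--Jacobi identity to the determinant $K_{n+1}$ that contains both the old and the new points. It writes
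\[
K_n(\bx;\bs)K_n(\bx';\bs')-K_n(\bx';\bs)K_n(\bx;\bs')
\]
as a product $K_{n+1}K_{n-1}>0$. Hence $\pl_{x_i}\pl_{s_j}\log K_n\ge0$. Since $\CC$ is convex, integration along segments gives (a).

For (b), let $n\ge2$. Take the matrix of $K$ with rows $x_1,\dots,x_n,x_n+1$ and columns $s_1,\dots,s_n$, and add the row $(1,0,\dots,0)$ on top. All maximal minors are positive. The three-term Pl\"ucker relation for the first two and last two rows gives
\[
K_{n-1}(\hat\bx;\hat\bs)\,K_n(\bx^+;\bs)\ge K_{n-1}(\hat\bx^+;\hat\bs)\,K_n(\bx;\bs),
\]
where a hat deletes the first coordinate. Now use induction on $n$.\eop

\begin{lemma}\label{harnack}
Let $F$ be a nonnegative solution for $y$ in an open interval $I$, and put $G=F/\Delta(\bx)$. For $y_0<y_1<y_2$ in $I$ there is a $C$, independent of $F$, such that
\begin{equation}\label{har}
G(\bx,y)\le e^{C(1+|\bx-\bx'|^2)}G(\bx',y_2),\qquad\bx,\bx'\in\R^n,\quad y_0\le y\le y_1.
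\end{equation}
In particular, if $F(\cdot,y)\not\equiv0$ for every $y$, then $G>0$ everywhere. Moreover, for $y'<y$ in $I$,
\begin{equation}\label{rep}
F(\bx,y)=\int_\CC K_n(\bx,y;\bs,y')F(\bs,y')\,d\bs .
\end{equation}
\end{lemma}

\pf The function $G$ is smooth, symmetric and nonnegative. By Glaeser's theorem \cite{G}, it is a smooth function of $y$ and the elementary symmetric polynomials of $\bx$. It thus defines a smooth function of a Hermitian matrix $M$ with eigenvalues $\bx$. The radial part of the Laplacian $\nabla^2$ on Hermitian matrices is $\Delta(\bx)^{-1}\sum\pl_{x_i}^2\circ\Delta(\bx)$. Hence
\[
\pl_yG=\nabla^2G+2\tr u(M,y)\,G
\]
on all of $\R^{n^2}$, and the potential is bounded. The parabolic Harnack inequality \cite{AS} for this equation, applied at diagonal matrices, is (\ref{har}).

Thus $|F|\le C'e^{C'|\bx|^2}$ on compact subintervals of $I$. In this class the Cauchy problem for (\ref{nheat}) on $\R^n$ has a unique solution \cite{Fr}. So, over short time steps, $F$ is propagated by $\prod_iK(x_i,y;s_i,y')$, and antisymmetry gives (\ref{rep}). The semigroup property of $K_n\ge0$ and Tonelli's theorem extend it to all $y'<y$.\eop

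From now on $u$ has a real wave function. As $\Psi$ grows only exponentially,
\begin{equation}\label{reppsi}
\Psi(x,y;\lb)=\int K(x,y;s,-T)\Psi(s,-T;\lb)\,ds .
\end{equation}
By the Cauchy--Binet formula, $\Phi_\bl$ satisfies (\ref{rep}). For fixed $(x,y)$, we also obtain
\begin{equation}\label{lap}
\int K(x,y;s,-T)e^{\lb s}ds\asymp e^{TE(\lb)}\qquad(T\to\infty),
\end{equation}
locally uniformly in $\lb$. Therefore $E$ is convex, and comparison with the Gaussian kernel gives $|E(\lb)-\lb^2|\le2\|u\|_\infty$. Being analytic, $E$ is strictly convex, and $E'$ is an increasing homeomorphism of $\R$. We set
\[
\ell_T(s)=(E')^{-1}(s/T),
\]
and apply $\ell_T$ to vectors coordinatewise.

\begin{lemma}\label{conc}
For fixed $\bx$, $y$, $\bl\in\overline\CC$ and $\ep>0$,
\[
\int_{\bs\in\CC,\ \|\ell_T(\bs)-\bl\|_\infty>\ep}\bigl|K_n(\bx,y;\bs,-T)\,\Phi_\bl(\bs,-T)\bigr|\,d\bs\longrightarrow0\qquad(T\to\infty).
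\]
\end{lemma}

\pf Consider first the measure $K(x,y;s,-T)\Psi(s,-T;\lb)\,ds$. By (\ref{lap}) and the exponential Chebyshev inequality, it gives the set $\pm(\ell_T(s)-\lb)>\ep$ a mass at most
\[
C\exp\bigl(T[E(\lb\pm\ep)-E(\lb)\mp\ep E'(\lb\pm\ep)]\bigr)\le Ce^{-cT}.
\]
By (\ref{lap}) at $\lb\pm1/T$, its integral of $e^{|s|/T}$ is bounded. By Cauchy--Schwarz, the mass of these sets stays exponentially small after multiplication by $(T+|s|)^n$.

Up to a constant, $\Phi_\bl(\bs,-T)$ is a determinant with entries $\pl_\lb^{k_j}\Psi(s_i,-T;\lb_j)$, $k_j<n$. Such an entry is at most $C(T+|s_i|)^n\Psi(s_i,-T;\lb_j)$ in absolute value. Expand this determinant and $K_n$. Each term has exponentially small mass outside the set where $|\ell_T(s_i)-\lb_{\pi(i)}|\le\ep$ for all $i$, for a permutation $\pi$ depending on the term. Since $\bs$ and $\bl$ are both ordered, $\|\ell_T(\bs)-\bl\|_\infty\le\ep$ on that set.\eop

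\begin{lemma}\label{size}
$\Phi_\bl/\Delta(\bx)$ is everywhere positive, and so is $W_\bl$ on the plane. For each $y$ there are $\bx_y\in\CC$ and $C_y$ such that
\begin{equation}\label{gauss}
\bigl|\log\Phi_\bl(\bx_y,y)-y|\bl|^2\bigr|\le C_y(1+|\bl|),\qquad\bl\in\R^n.
\end{equation}
\end{lemma}

\pf Let $\bl\in\CC$ and let $\ep$ be small. Where $\|\ell_T(\bs)-\bl\|_\infty\le\ep$, the gaps of $\bs$ exceed $cT$. For large $T$ the diagonal term of $\det\Psi(s_i,-T;\lb_j)$ then dominates, so the determinant is positive. By (\ref{rep}) and Lemma \ref{conc}, $\Phi_\bl\ge0$ on $\CC$. By continuity this holds for all $\bl$.

Take $\bx_y=(h,2h,\dots,nh)$ and $g_i(\lb)=e^{ih\lb}\psi(ih,y;\lb)$, where $i=1,\dots,n$. Uniformly in $\lb$, we have $g_i^{(r)}=h^rg_i\,(i^r+O(1/h))$. For a large fixed $h$, this gives $\Wr(g_1,\dots,g_k)\asymp\Wr(e^{h\lb},\dots,e^{kh\lb})$, the Wronskians being taken in $\lb$. By Lemma \ref{polya}(a),
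\[
\Phi_\bl(\bx_y,y)\asymp\prod_je^{yE(\lb_j)+h\lb_j}\prod_{i<j}\frac{e^{h\lb_j}-e^{h\lb_i}}{\lb_j-\lb_i},
\]
which implies (\ref{gauss}). Strict positivity now follows from Lemma \ref{harnack}. Finally, $W_\bl$ is $\prod_{j<n}j!$ times the value of $\Phi_\bl/\Delta(\bx)$ at $\bx=(x,\dots,x)$.\eop

\section{Ratio limits and the existence of a spectral measure}

In this section we prove Theorem \ref{martin}. The key point is a ratio limit that remains valid when some of the $\lb_j$ coincide. The monotone squeezing used for it is borrowed from the theory of single directed polymers; compare \cite{GRSY}.

\begin{proposition}\label{ratio}
Let $T\to\infty$, $\bs_T\in\CC$ and $\ell_T(\bs_T)\to\bl\in\overline\CC$. Then, for $\bx,\bx'\in\CC$,
\[
R_T(\bs_T):=\frac{K_n(\bx',y;\bs_T,-T)}{K_n(\bx,y;\bs_T,-T)}\longrightarrow\frac{\Phi_\bl(\bx',y)}{\Phi_\bl(\bx,y)}.
\]
\end{proposition}

\pf By comparing both points with a common upper bound, we may assume $\bx\le\bx'$. Then $R_T$ is nondecreasing. For $\bmu\in\overline\CC$, consider the probability measure on $\CC$
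\begin{equation}\label{pi}
\pi_T^{\bx,\bmu}=\frac{K_n(\bx,y;\bs,-T)\,\Phi_\bmu(\bs,-T)}{\Phi_\bmu(\bx,y)}\,d\bs .
\end{equation}
Take $\bmu=\bl+\ep(1,\dots,1)$. By Lemma \ref{conc}, the set $\bs\ge\bs_T$ has measure tending to $1$. Hence
\[
\frac{\Phi_\bmu(\bx',y)}{\Phi_\bmu(\bx,y)}=\int R_T\,d\pi_T^{\bx,\bmu}\ge(1-o(1))R_T(\bs_T).
\]
For $\bmu=\bl-\ep(1,\dots,1)$, the set $\bs\le\bs_T$ gives in the same way
\[
\frac{\Phi_\bmu(\bx,y)}{\Phi_\bmu(\bx',y)}=\int R_T^{-1}d\pi_T^{\bx',\bmu}\ge(1-o(1))R_T(\bs_T)^{-1}.
\]
Let $T\to\infty$ and then $\ep\to0$.\eop

\pf[ of Theorem \ref{martin}] We identify symmetric measures on $\R^n$ with their images in $\overline\CC$.

\step1 \emph{Convergence.} If $\int\Phi_\bl\,dP$ is finite for $\bx\in\CC$ and $y<b$, then (\ref{gauss}) gives the moment condition. Conversely, by (\ref{har}) and interior parabolic estimates, each derivative of $\Phi_\bl$ is bounded on a compact subset of $\{y<y_2\}$ by $C\Phi_\bl(\bx_{y_2},y_2)$, with $C$ independent of $\bl$. So, under the moment condition, the integral converges and may be differentiated under the integral sign. It is a nonnegative solution.

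\step2 \emph{Tightness.} Let $F$ be a nonnegative solution, and let $m_T^{\bx,y}$ be the image under $\ell_T$ of the measure
\[
K_n(\bx,y;\bs,-T)F(\bs,-T)\,d\bs\quad\mbox{on }\CC.
\]
Its mass is $F(\bx,y)$, by (\ref{rep}). The two parts of Lemma \ref{mono} give
\[
m_T^{\bx,y}(\lb_n\ge a)\le F(\bx^+,y)\,\frac{K(x_n,y;TE'(a),-T)}{K(x_n+1,y;TE'(a),-T)}.
\]
By Proposition \ref{ratio} with $n=1$, the last ratio tends to
\[
\Psi(x_n,y;a)/\Psi(x_n+1,y;a)\le Ce^{-a}.
\]
Reflection in $x$ gives a similar bound for $\lb_1\le-a$. Thus the $m_T^{\bx,y}$ are tight as $T\to\infty$.

\step3 \emph{Existence.} Fix $\bx^0\in\CC$ and a sequence $y_j\to-\infty$. Along a suitable sequence of $T$, each $m_T^{\bx^0,y_j}$ converges weakly. Write its limit as $\Phi_\bl(\bx^0,y_j)P^j$. By Proposition \ref{ratio}, the density of $m_T^{\bx,y_j}$ with respect to $m_T^{\bx^0,y_j}$ converges uniformly on bounded sets. With Step 2, this gives $m_T^{\bx,y_j}\to\Phi_\bl(\bx,y_j)P^j$ for every $\bx\in\CC$.

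For $y>y_j$, the semigroup property and dominated convergence yield
\[
m_T^{\bx,y}=\int_\CC K_n(\bx,y;\mathbf z,y_j)\,m_T^{\mathbf z,y_j}\,d\mathbf z\longrightarrow\Phi_\bl(\bx,y)P^j .
\]
The dominating function is $K_n(\bx,y;\mathbf z,y_j)F(\mathbf z,y_j)$. The left side does not involve $j$, so all the $P^j$ equal one measure $P$. Taking total masses gives $F=\int\Phi_\bl\,dP$.

\step4 \emph{Uniqueness.} Let $P$ be any measure representing $F$. By Lemma \ref{conc}, the measures $m_T^{\bx,y}$ attached to $\Phi_\bl$ tend to $\Phi_\bl(\bx,y)\delta_\bl$. Integrating against $P$, we find for those attached to $F$ that
\begin{equation}\label{inv}
m_T^{\bx,y}\longrightarrow\Phi_\bl(\bx,y)\,P\qquad\mbox{weakly as }T\to\infty.
\end{equation}
So $F$ determines $P$.\eop

\section{Pl\"ucker relations and the construction of the weights}

Theorem \ref{martin} will attach a measure $P_n$ to each member of a regular chain. We must then factor these measures as in (\ref{Pn}). This uses a completeness property of $\Psi$.

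Let $V_y$ be the closed linear span in $C^\infty(\R)$ of the functions $\lb\mapsto\Psi(x,y;\lb)$, $x\in\R$. If $g$ is continuous with Gaussian decay, then
\[
\hat g(\lb)=\int g(s)\Psi(s,-T;\lb)\,ds
\]
belongs to $V_{-T}$. In particular, by (\ref{reppsi}), $V_y$ increases as $y$ decreases.

\begin{lemma}\label{dense}
The union of the $V_y$ is dense in $C^\infty(\R)$.
\end{lemma}

\pf Let $\nu$ be a distribution that kills every $V_y$, has order at most $m\ge1$, and is supported in the interior of a compact interval $J$. We must show $\nu=0$. For $i=1,\dots,m+1$, put
\[
k_i(s)=K(i,0;s,-T),\qquad e_i(\lb)=\hat k_i(\lb)=\Psi(i,0;\lb).
\]
Both systems have positive initial Wronskians. For the $e_i$, this is Lemma \ref{size} with all $\lb_j$ equal. For the $k_i$, apply Lemma \ref{harnack} to $K_r((1,\dots,r),0;\bs,-T)$, which solves (\ref{nheat}) in the variables $(\bs,T)$ with potential $u(s,-T)$. We can therefore define differential operators of order $m$, with nonvanishing leading coefficients, by
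\[
\LL\varphi=\frac{\Wr(e_1,\dots,e_m,\varphi)}{\Wr(e_1,\dots,e_{m+1})},\qquad
\LL_Tg=\frac{\Wr(k_1,\dots,k_m,g)}{\Wr(k_1,\dots,k_{m+1})}.
\]
The map $\LL:C^m(J)\to C(J)$ is onto, and $\nu$ kills its kernel. Hence $\nu(\varphi)=\int\LL\varphi\,d\sigma$ for a signed measure $\sigma$ on $J$.

Given $h\in C_c^\infty(\R)$, solve $\LL_Tg=h(s/T)$. Near either end of $\R$, $g$ is a combination of the $k_i$, so $\hat g\in V_{-T}$. By Cauchy--Binet, $\LL\hat g(\lb)$ is the average of
\[
\det(k_1,\dots,k_m,g)(\bs)\big/\det(k_1,\dots,k_{m+1})(\bs)
\]
with respect to (\ref{pi}), taken with $\bx=(1,\dots,m+1)$, $y=0$ and $\bmu=(\lb,\dots,\lb)$. By Lemma \ref{polya}(b), this ratio equals $h(\eta/T)$ for some $\eta\in[s_1,s_{m+1}]$. Lemma \ref{conc} then shows that $\LL\hat g(\lb)\to h(E'(\lb))$ boundedly as $T\to\infty$. Since $\int\LL\hat g\,d\sigma=\nu(\hat g)=0$, we get $\int h\circ E'\,d\sigma=0$ for all $h$. Thus $\sigma=0$.\eop

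\pf[ of Theorem \ref{main}] It suffices to treat chains. For a symmetric measure $P_n$, define an alternating form on $C_c^\infty(\R)$ by
\[
\alpha_n(\varphi_1,\dots,\varphi_n)=\int\frac{\det\varphi_i(\lb_j)}{\Delta(\bl)}\,dP_n(\bl).
\]
Then (\ref{Pn}) is equivalent to
\begin{equation}\label{wedge}
\alpha_n=\nu_0\wedge\dots\wedge\nu_{n-1},\quad\mbox{that is,}\quad\alpha_n(\varphi_1,\dots,\varphi_n)=\det\nu_{j-1}(\varphi_i).
\end{equation}
Indeed, (\ref{Pn}) implies (\ref{wedge}) by Cauchy--Binet. Conversely, taking $\varphi_i=\lb^{i-1}\chi$ in (\ref{wedge}) shows that the two sides of (\ref{Pn}) agree on all products $\prod_j\chi(\lb_j)$. By polarization, these products determine a symmetric distribution.

We also note how the higher times enter. For eigenfunctions $f_0,\dots,f_{n-1}$, the equations $\pl f/\pl t_k=B_kf$ express each Taylor coefficient of their Wronskian in $t_3,t_4,\dots$ through $\det f_{j-1}(x_i,y)$. One applies a differential operator in $\bx$, depending only on the seed and the coefficient, and restricts to the diagonal. By Step 1 of section 3, these operations commute with integration against $P_n$. So identities and smooth limits of determinants on the plane carry over to Wronskians in $\RR$.

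\step1 \emph{(ii) implies (i).} Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define the eigenfunctions $f_k^R=\nu_k\bigl(\chi(\lb/R)\Psi(t,\lb)\bigr)$. By (\ref{wedge}),
\[
F_n^R:=\det f^R_{j-1}(x_i,y)=\int\Phi_\bl\prod_j\chi(\lb_j/R)\,dP_n.
\]
As $R\to\infty$, this tends to $F_n=\int\Phi_\bl\,dP_n$, locally uniformly with all derivatives. Hence $\tau_n^R=\tau\Wr(f_0^R,\dots,f_{n-1}^R)$ tends to (\ref{sym}) in the same sense, coefficient by coefficient.

By Lemma \ref{size}, $\tau_n$ is positive on the plane. So are $\tau_1^R,\dots,\tau_N^R$, for fixed $N$ and large $R$, and they form a chain by Lemma \ref{crum}. The bilinear equations of Proposition \ref{known} pass to the limit. Thus $(\tau_n)$ is a regular chain.

\step2 \emph{Uniqueness.} Lemma \ref{polya}(a) expresses $F_n^R$ through $\tau_1^R/\tau,\dots,\tau_n^R/\tau$, and this expression passes to the limit. So $\tau_1,\dots,\tau_n$ determine $F_n$. By Theorem \ref{martin} they determine $P_n$, and hence $\nu_0\wedge\dots\wedge\nu_{n-1}\ne0$. As this holds for every $n$, each weight is determined modulo the preceding ones.

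\step3 \emph{The measures of a regular chain.} Now assume (i), and take the $f_k$ of Lemma \ref{crum}. By Lemma \ref{polya}(a), $F_n=\det f_{j-1}(x_i,y)$ is positive on $\CC$. Theorem \ref{martin} gives $F_n=\int\Phi_\bl\,dP_n$, where $P_n$ is positive and nonzero and satisfies the moment condition. Hence (\ref{sym}) holds. It remains to prove (\ref{wedge}).

\step4 \emph{Pl\"ucker relations.} We claim that, for all $\varphi_1,\dots,\varphi_{n-1}$,
\begin{equation}\label{pluck}
\alpha_n(\varphi_1,\dots,\varphi_{n-1},\cdot\,)\wedge\alpha_{n+1}=0 .
\end{equation}
Fix $\chi\in C_c^\infty(\R)$. The forms $\alpha_n^\chi(\varphi_1,\dots,\varphi_n)=\alpha_n(\chi\varphi_1,\dots,\chi\varphi_n)$ are continuous on $C^\infty(\R)$. Fix $y$, and cut off the $f_k$ in the distant past:
\[
g_k^T(x)=\int K(x,y;s,-T)\,\chi(\ell_T(s))\,f_k(s,-T)\,ds .
\]
By Cauchy--Binet and by (\ref{inv}) for $F_n$,
\[
\det g^T_{j-1}(x_i)=\int\prod_j\chi(\lb_j)\,dm_T^{\bx,y}\longrightarrow\alpha_n^\chi\bigl(\Psi(x_1,y;\cdot),\dots,\Psi(x_n,y;\cdot)\bigr).
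\]
A contraction of $g_0^T\wedge\dots\wedge g_{n-1}^T$ with $n-1$ point evaluations is a combination of $g_0^T,\dots,g_{n-1}^T$. Its wedge product with $g_0^T\wedge\dots\wedge g_n^T$ is therefore zero. In the limit, $\alpha_n^\chi$ and $\alpha_{n+1}^\chi$ satisfy (\ref{pluck}) on $V_y$. Since $y$ is arbitrary, Lemma \ref{dense} shows that they satisfy it on $C^\infty(\R)$. Choosing $\chi=1$ on the supports of the finitely many test functions involved proves (\ref{pluck}).

\step5 \emph{The weights.} Each $\alpha_n$ is nonzero, because $P_n$ is. Put $\nu_0=\alpha_1$, and suppose that (\ref{wedge}) holds for $n$. Choose test functions $\varphi_0,\dots,\varphi_{n-1}$ with $\nu_j(\varphi_i)=\delta_{ij}$. Each $\nu_j$, $j<n$, is a contraction of $\alpha_n$, so $\nu_j\wedge\alpha_{n+1}=0$ by (\ref{pluck}). Contracting these relations successively with $\varphi_0,\dots,\varphi_{n-1}$ gives
\[
\alpha_{n+1}=\nu_0\wedge\dots\wedge\nu_{n-1}\wedge\nu_n,\qquad\nu_n:=\alpha_{n+1}(\varphi_0,\dots,\varphi_{n-1},\cdot\,).
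\]
The integrand defining $\alpha_{n+1}$ is a determinant of divided differences of orders $0,\dots,n$. So $\nu_n$ is a distribution of order at most $n$. This proves (ii). By Step 2, the bound on the order holds for every choice of totally nonnegative weights.\eop

\rem The same proof classifies the chains defined and regular on a half-plane $y<b$. The moment condition is then required only for $y<b$. This version includes the Gaussian weights $\nu_k=\lb^ke^{-b\lb^2}$, $b>0$.

\section{Examples of admissible seeds: theta functions, matrix integrals and solitons}

We recall the regular real finite-gap solutions \cite{DN}. Let $\Gamma$ be a smooth real curve of genus $g$ with $g+1$ ovals $\Gamma_0,\dots,\Gamma_g$. Take a point $\infty\in\Gamma_0$ with a real local parameter $1/z$, and use $\Gamma_1,\dots,\Gamma_g$ as $a$-cycles. Let $A$ be the Abel map based at $\infty$, and let $\Omega_k=z^k+O(1/z)$ be the normalized integrals of the second kind. They are real on $\Gamma_0\setminus\{\infty\}$. For $Z\in\R^g$, the seed and its wave function are
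\begin{equation}\label{theta}
\tau=e^{Q(t)}\theta(Z+Ut),\qquad\Psi=e^{\sum t_k\Omega_k}\,\frac{\theta(Z+Ut+A)}{\theta(Z+Ut)}.
\end{equation}
Here $Q$ is a real quadratic form and $Ut=\sum t_kU_k$ with $U_k\in\R^g$. The period matrix is purely imaginary, so $\theta$ is positive and periodic on $\R^g$. We regard the vacuum as the case $g=0$.

\begin{proposition}
A seed is admissible\footnote{Every smooth $u(x,y)$ comes from a seed in $\RR$: one dresses $\pl_y-\pl_x^2$ into $\pl_y-\pl_x^2-2u$ by integrations in $x$, and solves Sato's equations as power series in the higher times.} if (a) $u$ is a Schwartz function on $\R^2$, or (b) $u$ is smooth and periodic in both $x$ and $y$, or (c) $\tau$ is given by (\ref{theta}).
\end{proposition}

\pf Each class is invariant under $(x,y)\mapsto(-x,-y)$, so it suffices to find a real wave function for $u$.

(a) Take $E=\lb^2$ and, with a standard Brownian motion $\beta$,
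\[
\psi(x,y;\lb)=\mathbb E\exp\Bigl(2\int_0^\infty u(x+2\lb r+\sqrt2\,\beta_r,\,y-r)\,dr\Bigr).
\]
By the Feynman--Kac formula,
\begin{equation}\label{drift}
\psi_y=\psi_{xx}+2\lb\psi_x+2u\psi .
\end{equation}
The exponent is bounded by $2\int\sup_x|u|\,dy$. Its $k$th $\lb$-derivative is bounded by $2\int_0^\infty(2r)^k\sup_x|\pl_x^ku(x,y-r)|\,dr$, which is bounded for $y\le Y$.

(b) Let $p,q$ be the periods. For $q\le r\le2q$, let $M_r(\lb)$ be the evolution operator of (\ref{drift}) on $\R/p\mathbb Z$ from $y=0$ to $y=r$. It is analytic in $\lb$. Passing to the variable $x+2\lb y$ removes the drift and leaves the potential $u(x-2\lb y,y)$. So the kernel of $M_r(\lb)$ lies between two positive constants and has bounded $\lb$-derivatives of each order, uniformly in $\lb$ and $r$.

By Jentzsch's theorem, $M_q$ has a simple leading eigenvalue, which we write as $e^{q(E-\lb^2)}$, with a positive eigenfunction $\psi_0$ of integral $1$. Both are analytic in $\lb$ and lie between positive constants. After conjugation by $\psi_0$ and normalization, $M_q$ is a Markov kernel with density bounded below. Its reduced resolvent is therefore bounded uniformly in $\lb$. Differentiating the eigenvalue equation now bounds all derivatives of $E-\lb^2$ and $\psi_0$ uniformly. The function $\psi(\cdot,r;\lb)=e^{-r(E-\lb^2)}M_r\psi_0$, extended periodically, has the required properties.

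(c) The real differential $d\Omega_1$ has $2g$ zeros. Its periods over $\Gamma_1,\dots,\Gamma_g$ vanish, so each of these ovals carries two of them. Hence $\lb=\Omega_1$ is an analytic coordinate that maps $\Gamma_0\setminus\{\infty\}$ onto $\R$. Take $E=\Omega_2$, and let $\psi$ be the quotient in (\ref{theta}). The bounds hold because $\theta$ is positive and periodic, and $dA$ is holomorphic at $\infty$.\eop

For the seeds (\ref{theta}), Theorem \ref{main} extends to actual values of all the times. Call a real $\tau$-vector \emph{analytic} if, for every $M$, its entries are real-analytic functions of $(t_1,\dots,t_M)\in\R^M$ when the other times vanish.

\begin{theorem}\label{alltimes}
Let $\tau$ be given by (\ref{theta}). The analytic $\tau$-vectors through $\tau$ that are positive on the plane are exactly those of Theorem \ref{main} for which the measures $P_n$ of both sequences of weights satisfy
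\begin{equation}\label{super}
\int e^{|\bl|^m}dP_n<\infty\qquad\mbox{for all }m\mbox{ and }n.
\end{equation}
They are entire in $(t_1,\dots,t_M)$ and positive for all real times.
\end{theorem}

\pf Fay's determinant identity \cite{Fa}, in its confluent form, gives
\[
\tau W_\bl=c(\bl)\exp\Bigl(Q(t)+\sum_{j,k}t_k\Omega_k(\lb_j)\Bigr)\,\theta\Bigl(Z+Ut+\sum_jA(\lb_j)\Bigr),
\]
with $c$ independent of $t$. Here $c(\bl)\asymp W_\bl(0)>0$. By (\ref{har}), and by (\ref{gauss}) at $y=\pm1$, we have $|\log c|\le C(1+|\bl|^2)$. Also $\Omega_k(\lb)\sim\lb^k$. Under (\ref{super}), the integral (\ref{sym}) is therefore entire in $(t_1,\dots,t_M)$ and positive at real points.

Conversely, let $\tau_n$ be analytic, with Taylor expansion (\ref{sym}). Among any $g+1$ of the $U_k$ there is a linear relation. So we can find $v$ with $Uv=0$, whose last nonzero coordinate is $v_m=1$, with $m$ even and as large as we please. Put
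\[
\omega(\bl)=\sum_{j,k}v_k\Omega_k(\lb_j)\ge c_0|\bl|^m-C,\qquad d\rho=c(\bl)\,\theta\Bigl(Z+\sum_jA(\lb_j)\Bigr)dP_n ,
\]
where $c_0>0$. The function $r\mapsto e^{-Q(rv)}\tau_n(rv)$ is analytic on $\R$, and its derivatives at $0$ are the moments $\int\omega^kd\rho$. Hence it equals $\int e^{r\omega}d\rho$ for small $r$. By Landau's theorem, the Laplace transform of a positive measure is singular at a finite abscissa of convergence. So the integral converges for all $r$, which gives (\ref{super}). The function $\tau_n$ and the integral (\ref{sym}) are then analytic on $\R^M$ with the same Taylor series, and they coincide.\eop

For the vacuum, $W_\bl=\prod_je^{\xi(t,\lb_j)}$. Hermitian matrix integrals appear in \cite{AvM2} as examples of semi-infinite solutions. Theorems \ref{main} and \ref{alltimes} give the following converse.

\begin{corollary}
The analytic chains with $\tau_0=1$ that are positive on the plane are exactly the sequences
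\[
\tau_n(t)=\int e^{\sum t_k\tr H^k}d\rho_n(H).
\]
Here $\rho_n$ is the unitarily invariant measure on $n\times n$ Hermitian matrices with eigenvalue distribution (\ref{Pn}), for a totally nonnegative sequence satisfying (\ref{super}). In particular, each $\log\tau_n$ is a convex function of the times.
\end{corollary}

Finally, consider a regular line soliton \cite{KW1},
\begin{equation}\label{sol}
\tau=\sum_{|I|=N}a_I\,\Delta(\kappa_I)\prod_{i\in I}e^{\xi(t,\kappa_i)},\qquad\kappa_1<\dots<\kappa_M,
\end{equation}
where the $a_I\ge0$ are the maximal minors of an $N\times M$ matrix of rank $N$. Its wave function may change sign for real $\lb$, so we reduce to the vacuum.

\begin{corollary}
There are weights $\nu_0,\dots,\nu_{N-1}$, supported on the $\kappa_j$, such that the regular chains starting at (\ref{sol}) are exactly the sequences
\[
\tau_n=\int\prod_{j=1}^{N+n}e^{\xi(t,\lb_j)}\,dP_{N+n}(\bl)
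\]
given by the totally nonnegative continuations $\nu_N,\nu_{N+1},\dots$. The negative halves of the regular $\tau$-vectors through $\tau$ are described in the same way by a dual soliton.
\end{corollary}

\pf Bring the matrix to reduced row echelon form. Deleting the first row preserves the nonnegativity of the maximal minors, since each nonzero new minor equals an old one containing the first pivot column. Read the rows from the bottom up, with suitable signs and scaling, as combinations $\nu_k$ of the $\delta_{\kappa_j}$. They give a regular chain of length $N$ from $1$ to $\tau$. Place it in front of a given chain, and apply Theorem \ref{main} to the vacuum. By uniqueness, the first $N$ weights may be taken to be the chosen ones. The converse follows from the same theorem.

For the negative half, put $d_j=\prod_{i\ne j}|\kappa_i-\kappa_j|$. Then
\[
\tau(-t)\prod_{j=1}^Me^{\xi(t,\kappa_j)}=\Delta(\kappa)\sum_{|J|=M-N}a_{J^c}\,\Delta(\kappa_J)\prod_{j\in J}\frac{e^{\xi(t,\kappa_j)}}{d_j}.
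\]
The numbers $a_{J^c}$ are the maximal minors of an $(M-N)\times M$ matrix, so the right side is again of the form (\ref{sol}). A common factor $e^{\sum c_kt_k}$ does not affect (\ref{bil}). The first part therefore applies to the sequence $\tau_{-n}(-t)\prod_je^{\xi(t,\kappa_j)}$.\eop

\end{document}
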